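\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}

\title{Polynomial bounds for excluding a star-forest:\\ a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A forest $H$ is \emph{good} if graphs with no induced copy of $H$ have chromatic number bounded by a polynomial in their clique number. Scott, Seymour and Spirkl proved that the disjoint union of a good forest and a star is good, and hence that every star-forest is good. We give a simpler proof, with an explicit bound. One extremal choice produces a vertex whose non-neighbours can be coloured directly, and removing these and the vertex itself lowers the clique number.
\end{abstract}

\section{Introduction}

Graphs here are finite and simple. We write $\chi(G)$ for the chromatic number of $G$ and $\omega(G)$ for its clique number, and call $G$ \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner} conjectured that when $H$ is a forest, $H$-free graphs of bounded clique number have bounded chromatic number. Call $H$ \emph{good} if some polynomial $f$ satisfies $\chi(G)\le f(\omega(G))$ for all $H$-free graphs $G$. The polynomial form of their conjecture is:

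\begin{thm}\label{conj}
{\bf Conjecture:} All forests are good.
\end{thm}

Double stars (trees with exactly two non-leaf vertices) are good~\cite{poly3}, and Nguyen~\cite{p5} has recently shown that the five-vertex path is good. It is not known whether goodness is preserved by disjoint union. Wagon~\cite{wagon} proved that disjoint unions of copies of $K_2$ are good, and Schiermeyer~\cite{schiermeyer} that a component $K_2$ can be added to any good forest. Scott, Seymour and Spirkl~\cite{poly2} extended this from $K_2$ to every \emph{star}, that is, to $K_{1,k}$ for all $k\ge 0$:

\begin{thm}\label{main}
The disjoint union of a good forest and a star is good.
\end{thm}

Consequently every \emph{star-forest} (disjoint union of stars) is good, and by~\cite{poly3} so is the disjoint union of a star-forest and a double star. There are now generalizations of \ref{main}, with considerably longer proofs. Chudnovsky, Scott, Seymour and Spirkl~\cite{poly7} showed that complete bipartite graphs are ``self-isolating'', and Nguyen~\cite{brooms} showed that the star in \ref{main} can be replaced by any good broom.

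The purpose of this note is to give a simpler proof of \ref{main}. It yields the following bound, in which $H'$ can be any graph.

\begin{thm}\label{explicit}
Let $f:\mathbb{N}\to\mathbb{N}$ be non-decreasing, and suppose that $\chi(F)\le f(\omega(F))$ for all $H'$-free graphs $F$. Let $k\ge1$, and let $H$ be the disjoint union of $H'$ and $K_{1,k}$. Then every $H$-free graph $G$ with clique number $w$ satisfies
$$\chi(G)\le 2w^{k^2+1}f(w)+w^k.$$
\end{thm}

This implies \ref{main}. Indeed, if $H'$ is good then $f$ can be taken to be a polynomial with non-negative integer coefficients; and the case $k=0$ follows from the case $k=1$, since $K_{1,0}$ is an induced subgraph of $K_{1,1}$.

The closest earlier argument is the original one~\cite{poly2}. After disposing of graphs of small maximum degree, it takes an arbitrary vertex $v$ of large degree, removes a long sequence of successively largest cliques from its neighbourhood, and records the size $t$ of the last one. Induction is then applied to two sets, of clique number at most $t$ and at most $w-t$. The two bounds are combined by convexity, with an exponent chosen large enough to absorb the remaining terms.

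We keep two ideas from that proof. First, with $X$ a union of cliques in the neighbourhood of $v$, the non-neighbours of $v$ that miss many vertices of $X$ can be coloured using stars centred at $v$; this is step (1) below. Second, a vertex that misses few vertices of $X$ is adjacent to all of one of the cliques. What is new is to choose $v$ and $X$ \emph{together}, with $|X|$ maximum. The non-neighbours of $v$ not handled by (1) then induce a graph of small maximum degree, since otherwise one of them would be a better choice than $v$. So all the non-neighbours of $v$ are coloured without induction. This removes the case distinction on degree, the sequence of largest cliques, the parameter $t$, the two-way recursion, and the convexity and choice of exponent. When $k=1$, the set $X\cup\{v\}$ is just a maximum clique and the proof is essentially Wagon's~\cite{wagon}.

\section{The proof}

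The only tool is a weak form of the Erd\H{o}s--Szekeres bound~\cite{ES} for Ramsey numbers. For completeness we include the standard argument, a version of which appears in~\cite{poly2}.

\begin{thm}\label{ramsey}
Let $k,w\ge1$ be integers. A graph with no clique of size $w$ and no stable set of size $k$ has fewer than $w^{k-1}$ vertices.
\end{thm}
\Proof
Use induction on $k$; if $k=1$ the graph has no vertices. For $k\ge2$, take a maximal clique $K$, so that every vertex is equal or nonadjacent to some $x\in K$. The non-neighbours of $x$ other than $x$ include no stable set of size $k-1$, so together with $x$ they number at most $w^{k-2}$. Hence there are at most $|K|w^{k-2}<w^{k-1}$ vertices.~\bbox

We write $N(v)$ for the set of neighbours of $v$, and $\chi(Z)$ for the chromatic number of the subgraph $G[Z]$ induced on $Z$. Cliques are allowed to be empty. Here again is \ref{explicit}, with its proof.

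\begin{thm}\label{explicit2}
Let $f:\mathbb{N}\to\mathbb{N}$ be non-decreasing, and suppose that $\chi(F)\le f(\omega(F))$ for all $H'$-free graphs $F$. Let $k\ge1$, and let $H$ be the disjoint union of $H'$ and $K_{1,k}$. Then every $H$-free graph $G$ with clique number $w$ satisfies
$$\chi(G)\le 2w^{k^2+1}f(w)+w^k.$$
\end{thm}
\Proof
We use induction on $w$, the case $w=0$ being trivial. Let $w\ge1$ and $r=w^{k-1}$. Among all pairs $(v,X)$ such that $v\in V(G)$, $X\subseteq N(v)$, and $X$ is the union of $2r-1$ disjoint cliques, choose one with $|X|$ maximum. Note that $|X|\le 2rw=2w^k$. Partition $V(G)\setminus N(v)$ into the set $A$ of vertices with at least $r$ non-neighbours in $X$, and the set $B$ of those with fewer. In particular, $v\in B$.

\bigskip
\noindent(1) {\em $\chi(A)\le 2w^{k^2}f(w)$.}

\bigskip
\noindent
Since $X\subseteq N(v)$, it includes no clique of size $w$. So by \ref{ramsey}, each vertex of $A$ has $k$ non-neighbours in $X$ that form a stable set. For any stable set $Y\subseteq X$ of size $k$, the vertices of $A$ with no neighbour in $Y$ induce an $H'$-free graph, because a copy of $H'$ there and the star on $Y\cup\{v\}$ would together induce $H$. These vertices can therefore be coloured with $f(w)$ colours. The number of sets $Y$ is at most $(2w^k)^k/k!\le 2w^{k^2}$, and (1) follows.

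\bigskip
\noindent(2) {\em Every vertex of $B$ has fewer than $r$ neighbours in $B$, and so $\chi(B)\le r$.}

\bigskip
\noindent
Suppose that $u\in B$ has a set $U\subseteq B$ of exactly $r$ neighbours, and let
$$X'=(X\cap N(u))\cup U\subseteq N(u).$$
In passing from $X$ to $X'$ we lose fewer than $r$ vertices and gain $r$, so $|X'|>|X|$. Now $X\cap N(u)$ is the union of $2r-1$ disjoint cliques, and we insert the vertices of $U$ into these cliques one at a time. Each has at most $r-1$ non-neighbours in $X$, since it belongs to $B$, and at most $r-1$ among the other vertices of $U$. So one of the $2r-1$ current cliques contains none of its non-neighbours, and we put it there. Thus $X'$ is the union of $2r-1$ disjoint cliques, and the pair $(u,X')$ contradicts the choice of $(v,X)$. Hence $G[B]$ has maximum degree less than $r$, and greedy colouring gives (2).

\bigskip
By (1) and (2), $V(G)\setminus N(v)$ can be coloured with $m=2w^{k^2}f(w)+w^{k-1}$ colours. The graph $G[N(v)]$ is $H$-free and has clique number at most $w-1$, so by induction and the monotonicity of $f$ it can be coloured with $(w-1)m$ colours. Therefore $\chi(G)\le wm$. This establishes \ref{explicit2}, and with it \ref{main}.~\bbox

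\end{document}
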